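\documentclass[11pt,fleqn]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\bphi}{\overline{\varphi}}

\title{The Exact Fixed Price Approximability\\ of the Optimal Gain From Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{bilateral trade}, the owner of an item faces a single buyer, and their private valuations are drawn independently from known distributions. A mechanism that is dominant strategy incentive compatible, ex-post individually rational and strongly budget balanced can do no more than post a \emph{fixed price}. Colini-Baldeschi, Goldberg, de Keijzer, Leonardi and Turchetta showed that a fixed price approximates the optimal \emph{gain from trade} within a factor $O(\log(1/r))$, where $r$ is the probability that the buyer's valuation is at least the seller's.

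We determine the worst-case factor exactly, for every $r$. It equals $2+\ln(1/(2r))$ if $r\le 1/2$, and $1/(1-\sqrt{(1-r)/2})$ if $r\ge 1/2$. In particular, a fixed price recovers half of the optimum whenever trade is efficient at least half of the time. The proof reduces the problem to the rotationally symmetric case of Onofri's inequality.

We then consider \emph{double auctions} with independent agents who need not be identically distributed. We find the exact worst-case factor of fixed price mechanisms for every value of the volume $T$ at which expected supply meets expected demand. It is $1+(1+o(1))/\sqrt{\pi T}$ in thick markets and $2+2\ln(1/(2T))+o(1)$ in thin ones.
\end{abstract}

\section{Introduction}

\emph{Bilateral trade} is the smallest market in which both sides have private information. A seller owns an item and values it at $w\ge0$, and a buyer values it at $v\ge 0$. The two valuations are independent draws from publicly known distributions, and both agents have quasi-linear utilities. A mechanism collects reports from the agents and decides whether the item changes hands and what is paid. Three requirements are standard.
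\begin{itemize}
\item Dominant strategy incentive compatibility (DSIC): whatever the others report, no agent gains by lying.
\item Ex-post individual rationality (ex-post IR): a truthful agent is never worse off than without the mechanism.
\item Strong budget balance (SBB): money only moves between the agents.
\end{itemize}

Efficiency asks for trade whenever $v>w$. Myerson and Satterthwaite~\cite{MS83} proved that this is in general unattainable, even under weaker requirements. Under the three above, the only available mechanisms are \emph{fixed price} mechanisms and lotteries over them~\cite{HR87,CKLT16}: a price $p$ is announced in advance, and trade takes place exactly when $w\le p\le v$.

We measure a mechanism by its \emph{gain from trade}, the expected increase in welfare that it brings about. McAfee~\cite{McA08} showed that a fixed price obtains half of the optimal gain from trade if the buyer's median is at least the seller's. Without an assumption no constant fraction is possible~\cite{BD16,CGKLT17}. Colini-Baldeschi, Goldberg, de Keijzer, Leonardi and Turchetta~\cite{CGKLT17} therefore proposed to express the guarantee in terms of
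\[
r=\Prob[v\ge w],
\]
the probability that trade is efficient. They proved the approximation factors $2/r$ and $4\lceil\log_2(2/r)\rceil$, and showed that the order $\log(1/r)$ is necessary. For \emph{double auctions} with i.i.d.\ buyers and i.i.d.\ sellers, they showed that a single price becomes efficient as the market grows.

These results leave the leading constant open. For the moderate values of $r$ at which a fixed price is most attractive, they say little: the bound is $4$ at $r=1/2$, and it is still $2$ at $r=1$. In this paper we find the exact answer for bilateral trade, and an exact answer for double auctions as well.

\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) is that, over all bilateral trade instances with a given $r\in(0,1]$, the worst-case ratio between the optimal gain from trade and that of the best fixed price is exactly
\begin{equation}\label{eq:alpha}
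\alpha(r)=\begin{cases}
2+\ln\dfrac{1}{2r} & \text{if } r\le 1/2,\\[2ex]
\dfrac{1}{1-\sqrt{(1-r)/2}} & \text{if } r\ge 1/2.
\end{cases}
\end{equation}
The distributions need only have finite means, and may have point masses. By the characterisation above, $\alpha(r)$ is also the best factor achievable by any DSIC, ex-post IR and SBB mechanism. The following table compares it with the better of the two bounds of~\cite{CGKLT17}.
\begin{center}
\begin{tabular}{l|ccccc}
$r$ & $1$ & $0.9$ & $0.5$ & $0.05$ & $0.001$\\ \hline
previous bound & $2$ & $2.22$ & $4$ & $24$ & $44$\\
$\alpha(r)$ & $1$ & $1.29$ & $2$ & $4.30$ & $8.21$
\end{tabular}
\end{center}

We begin with a simpler statement (Theorem~\ref{thm:q}). Suppose that at some price each agent is willing to trade with probability at least $q$. It is known that this price is a $1/q$-approximation~\cite{McA08,CGKLT17}. We show that the exact worst-case factor of the best price is
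\begin{equation}\label{eq:Phi}
\Phi(q)=\begin{cases}
2+2\ln\dfrac{1}{2q} & \text{if } q\le 1/2,\\[1.5ex]
1/q & \text{if } q\ge 1/2.
\end{cases}
\end{equation}

Our last result (Theorem~\ref{thm:da}) concerns double auctions. Let $T$ be the common value of expected supply and expected demand at a price where the two agree. For i.i.d.\ buyers and i.i.d.\ sellers, the analysis of~\cite{CGKLT17} guarantees in expectation a fraction $(1-\epsilon)(1-2e^{-T\epsilon^2/2})$ of the optimum, for any $\epsilon\in[0,1]$. This is $1-\Theta(\sqrt{(\log T)/T})$ for large $T$, and it is vacuous for $T\le 2\ln2$. We allow every agent a distribution of her own, and show that for every $T>0$ the exact worst-case factor of fixed price mechanisms is $\Phi(q_\infty(T))$, where
\begin{equation}\label{eq:qinf}
q_\infty(T)=1-\frac4\pi\int_0^1 e^{-4Ts^2}\sqrt{1-s^2}\,ds\ \ge\ 1-\frac1{\sqrt{\pi T}}.
\end{equation}
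We also obtain the exact factor for markets with at most $N$ agents on each side, for every $N$.

\subsection{Related Literature}

The closest work is~\cite{CGKLT17}, from which we take the question, the parameters $r$, $q$ and $T$, and the balanced price for double auctions. Its logarithmic bound comes from cutting the probability space into pieces on which McAfee's median condition~\cite{McA08} holds. Our proofs do not use such a decomposition. Lower bounds of order $\log(1/r)$ come from instances with exponentially decaying tails, due to Blumrosen and Dobzinski~\cite{BD16} and to~\cite{CGKLT17}. Cai, Goldner, Ma and Zhao~\cite{CGMZ21} extend the $O(\log(1/r))$ bound to a buyer who faces several sellers of different items. Kang and Vondr\'ak~\cite{KV19} study identically distributed agents, for whom the best price is the mean and obtains at least half of the optimum.

For social welfare, fixed prices do give a constant approximation. After a sequence of improvements including~\cite{BD16,KPV22,CW23,LRW23}, the exact constant $0.738024\ldots$ was found by Lin et al.~\cite{LSD26} and by Jiang, Gao and Cai~\cite{JGC26}. Lin et al.\ also determine the exact fraction of the gain from trade that a fixed price guarantees in terms of $\kappa$, the ratio of the optimal gain from trade to the seller's expected valuation. Like ours, their proof solves a variational problem by an identity with non-negative remainder terms. The parameters are unrelated, however. Adding a large constant to all valuations drives $\kappa$ to zero and changes neither $r$ nor the gain from trade.

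If incentive compatibility is only required in the Bayesian sense, a constant fraction of the optimal gain from trade can always be obtained, as Deng, Mao, Sivan and Wang~\cite{DMSW22} proved. Bei, Wu and Zhou~\cite{BWZ26} obtain $1/e$ with a simple mechanism, and Liu, Qin, Ren and Wang~\cite{LQRW26} show that the best possible constant is $1/2$. Hartline~\cite{Har26} surveys this line of work.

For double auctions, the mechanisms of McAfee~\cite{McA92} and of Segal-Halevi, Hassidim and Aumann~\cite{SHA16} lose at most one efficient trade, using prices that depend on the reports. Cohen~\cite{Coh26} analyses a balanced posted price in a stationary market with bounded inventory. Serving agents in a well-chosen order and comparing with a Poisson limit, as we do in Section~\ref{sec:da}, is familiar from one-sided posted pricing; see Yan~\cite{Yan11}.

The analytic inequality in Section~\ref{sec:r} is a special case of a theorem of Onofri~\cite{Ono82}. We include a short proof, in the spirit of the mass transport proof for radial functions by Dolbeault, Esteban and Jankowiak~\cite{DEJ15}.

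\section{Preliminaries}\label{sec:prelims}

We write $a^+=\max\{a,0\}$, and $\one(\cdot)$ for the indicator of an event.

\paragraph{Double Auction Setting.}
There are $n$ buyers, each wanting one item, and $m$ sellers, each owning one. The items are identical. The valuations $v_1,\dots,v_n$ of the buyers and $w_1,\dots,w_m$ of the sellers are independent and non-negative, and have finite means. We call an instance \emph{i.i.d.}\ if all buyers share one distribution and all sellers share one distribution. The gain from trade of an allocation is the total valuation of the buyers who buy minus that of the sellers who sell.

At price $t\ge0$, buyer $i$ is \emph{willing} if $v_i\ge t$, and seller $j$ is willing if $w_j\le t$. Let $S_t$ and $D_t$ be the numbers of willing sellers and willing buyers. Put
\[
x(t)=\E[S_t],\qquad y(t)=\E[D_t],\qquad \mu(t)=\E[\min\{S_t,D_t\}].
\]
The expected supply $x$ is non-decreasing and the expected demand $y$ is non-increasing. The total expected surplus that price $p$ offers to the two sides is
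\[
A(p)=\sum_j\E[(p-w_j)^+]=\int_0^p x(t)\,dt,\qquad
B(p)=\sum_i\E[(v_i-p)^+]=\int_p^\infty y(t)\,dt .
\]
An optimal allocation matches the $k$-th highest buyer with the $k$-th lowest seller whenever this is profitable. A point $t$ lies between the valuations of exactly $\min\{S_t,D_t\}$ such pairs. Hence the expected optimal gain from trade is
\begin{equation}\label{eq:opt}
\OPT=\int_0^\infty \mu(t)\,dt .
\end{equation}
We always assume $\OPT>0$.

A \emph{fixed price mechanism} consists of a price $p$, an order of the buyers and an order of the sellers. All three are chosen before any report is seen, and the orders may be random. The first $\min\{S_p,D_p\}$ willing agents on each side trade at price $p$. A report only decides whether its sender counts as willing, so the mechanism is DSIC, ex-post IR and SBB.

Let $\GFT(p)$ be the expected gain from trade at price $p$ under the best orders, and let $\GFT^*=\sup_p\GFT(p)$. In bilateral trade, and whenever there are no point masses, the supremum is attained, because $\GFT$ is then upper semicontinuous and vanishes at infinity. The \emph{ratio} of an instance is $\OPT/\GFT^*$. It is invariant under scaling all valuations, so we may normalise $\GFT^*=1$.

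\paragraph{Bilateral Trade Setting.}
Here $n=m=1$, so $x(t)=\Prob[w\le t]$, $y(t)=\Prob[v\ge t]$ and $\mu=xy$. Writing $v-w=(p-w)+(v-p)$ and using independence gives
\begin{equation}\label{eq:gft}
\GFT(p)=y(p)A(p)+x(p)B(p).
\end{equation}
The valuations can be generated from independent uniform variables $U,V\in(0,1)$ as $w=\min\{t: x(t)\ge U\}$ and $v=\max\{t:y(t)\ge V\}$. Then $v\ge w$ if and only if $(U,V)$ lies in
\begin{equation}\label{eq:region}
\mathcal R=\{(U,V)\in(0,1)^2:\ U\le x(t)\text{ and }V\le y(t)\text{ for some }t\ge 0\}.
\end{equation}
Thus $r$ is the area of $\mathcal R$.

All lower bounds are proved in Appendix~\ref{apx:lower}, and three auxiliary lemmas in Appendix~\ref{apx:proofs}.

\section{A $\Phi(q)$-Approximation Mechanism for Bilateral Trade}\label{sec:q}

The mechanism in this section and the next posts the price that maximises~\eqref{eq:gft}. We first bound its ratio in terms of the acceptance probabilities at a single price.

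\begin{theorem}\label{thm:q}
Let $p$ be a price for a bilateral trade instance with $q=\min\{x(p),y(p)\}>0$. Then
\[
\OPT\le\Phi(q)\,\GFT^* .
\]
For no $q\in(0,1]$ can $\Phi(q)$ be replaced by a smaller number.
\end{theorem}

The upper bound is the case $\sigma=y$, $\tau=x$ of the next lemma. We state it for double auctions, as we need it again in Section~\ref{sec:da}. One should think of $\sigma(t)$ and $\tau(t)$ as the chances that a willing seller and a willing buyer find a partner at price $t$.

\begin{lemma}\label{lem:fill}
Let $\sigma,\tau:[0,\infty)\to[0,1]$ be measurable functions such that $\mu=\sigma x=\tau y$ and
\[
\sigma(t)A(t)+\tau(t)B(t)\le\GFT^*\qquad\text{for all }t\ge0 .
\]
If $q=\min\{\sigma(p),\tau(p)\}>0$ for some $p$, then $\OPT\le\Phi(q)\,\GFT^*$.
\end{lemma}

\begin{proof}
Normalise $\GFT^*=1$ and let $\lambda(a)=\int_0^a\min\{1,1/u\}\,du$. This function is increasing and concave. It equals $a$ for $a\le1$ and $1+\ln a$ for $a\ge1$. By hypothesis $\sigma\le\min\{1,1/A\}$ and $\tau\le\min\{1,1/B\}$. Since $A'=x$ and $B'=-y$ almost everywhere, \eqref{eq:opt} gives
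\[
\OPT=\int_0^p\sigma x\,dt+\int_p^\infty\tau y\,dt\le\lambda(A(p))+\lambda(B(p))\le2\lambda\Big(\frac{A(p)+B(p)}2\Big).
\]
The hypothesis at $p$ gives $A(p)+B(p)\le1/q$, and $2\lambda(1/(2q))=\Phi(q)$.
\end{proof}

For distributions without point masses some price has $q\ge r/2$~\cite{CGKLT17}, so Theorem~\ref{thm:q} already yields the factor $2+2\ln(1/r)$. This is asymptotically twice the truth. To do better we have to use the whole region $\mathcal R$ and not just one of its points.

\section{Determining the Exact Dependence on $r$}\label{sec:r}

\begin{theorem}\label{thm:main}
Every bilateral trade instance with $\Prob[v\ge w]=r$ satisfies
\[
\OPT\le\alpha(r)\,\GFT^*,
\]
with $\alpha$ as in~\eqref{eq:alpha}. For every $r\in(0,1]$ and $\eta>0$, there is an instance with $\Prob[v\ge w]=r$ whose ratio exceeds $\alpha(r)-\eta$.
\end{theorem}

So a $2$-approximation is guaranteed precisely when $r\ge1/2$. This condition does not imply McAfee's. For example, let $w$ be $0$ or $2$, and let $v$ be $3$ or $1$, where in both cases the first value has probability $0.4$. The seller's median exceeds the buyer's, but $r=0.64$.

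We outline the proof of the upper bound. The fact that no price yields more than $\GFT^*$ is encoded in a single concave function. One integral of this function bounds $r$ and another bounds $\OPT$. Onofri's inequality relates the two integrals, and this settles the case $r\le1/2$. For $r>1/2$ we apply the same inequality after modifying the function near $0$ and $\infty$, with concavity controlling the effect of the modification.

For a Lipschitz function $\psi:[0,\infty)\to(0,\infty)$, define its \emph{energy} as
\[
\en(\psi)=\int_0^\infty\frac{\psi'(z)\,\big(\psi(z)-z\psi'(z)\big)}{\psi(z)^2}\,dz .
\]
On an interval where $\psi(z)=a+bz$ the integrand is $ab\,\psi^{-2}$. On such an interval, bounded or (for $b>0$) unbounded, we have
\begin{equation}\label{eq:affine}
\int_z^{z'}\psi^{-2}=\frac{z'-z}{\psi(z)\psi(z')},\qquad \int_z^\infty\psi^{-2}=\frac1{b\,\psi(z)} .
\end{equation}

\begin{lemma}\label{lem:reduction}
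Consider a bilateral trade instance with $\GFT^*=1<\OPT$. Define
\[
\varphi(z)=\int_0^\infty\min\{x(t),z\,y(t)\}\,dt,\qquad \bphi(z)=\max\{1,z,\varphi(z)\}.
\]
There are $0<z_0<1<z_1$ such that $\bphi(z)=1$ on $[0,z_0]$, $\bphi$ is concave on $[z_0,z_1]$, and $\bphi(z)=z$ on $[z_1,\infty)$. Moreover,
\[
2r\le\int_0^\infty\bphi^{\,-2}\qquad\text{and}\qquad \OPT\le1+\en(\bphi).
\]
\end{lemma}

\begin{proof}
The function $\varphi$ is concave and non-decreasing, and $\varphi(0)=0$, so $\varphi(z)/z$ is non-increasing. As $y$ is integrable, dominated convergence shows that $\varphi$ is continuous, that $\varphi(z)/z\to0$ as $z\to\infty$, and that the right derivative of $\varphi$ is
\begin{equation}\label{eq:phiprime}
\varphi'(z)=\int_0^\infty y(t)\,\one\big(x(t)>z\,y(t)\big)\,dt .
\end{equation}
Since $\varphi(1)\ge\int xy=\OPT>1$, there are $z_0\in(0,1)$ and $z_1>1$ with $\varphi(z_0)=1$ and $\varphi(z_1)=z_1$. The maximum defining $\bphi$ equals $1$, $\varphi(z)$ and $z$ on the three intervals respectively.

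For all $t$ and $z$ we have $\varphi(z)\le A(t)+zB(t)$. Let $0<U\le x(t)$ and $0<V\le y(t)$. By~\eqref{eq:gft},
\[
V\varphi(U/V)\le VA(t)+UB(t)\le\GFT(t)\le1 .
\]
As also $U,V\le1$, we obtain
\begin{equation}\label{eq:key}
V\,\bphi(U/V)\le1 .
\end{equation}
In particular~\eqref{eq:key} holds on $\mathcal R$. Substituting $U=zV$ in the area of $\mathcal R$ gives
\[
r\le\int_0^\infty\!\int_0^{1/\bphi(z)}V\,dV\,dz=\frac12\int_0^\infty\bphi^{\,-2}.
\]

Now let $\chi(z)=z/\bphi(z)$. This function is Lipschitz and non-decreasing, with $\chi(0)=0$. If $x(t)y(t)>0$, then~\eqref{eq:key} with $(U,V)=(x(t),y(t))$ says that $x(t)\le\chi(x(t)/y(t))$. By Tonelli's theorem and~\eqref{eq:phiprime},
\[
\OPT=\int_0^\infty xy\,dt\le\int_{\{y>0\}} y(t)\int_0^{x(t)/y(t)}\chi'(z)\,dz\,dt=\int_0^\infty\chi'(z)\varphi'(z)\,dz .
\]
On $(0,z_0)$ we have $\chi'=1$, which contributes $\varphi(z_0)=1$. On $(z_1,\infty)$ we have $\chi'=0$. On $(z_0,z_1)$ we have $\chi'=(\varphi-z\varphi')/\varphi^2$. This interval contributes $\en(\bphi)$, because the energy integrand of $\bphi$ vanishes outside it.
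\end{proof}

\begin{lemma}[Onofri's inequality, symmetric case]\label{lem:onofri}
Let $\psi:[0,\infty)\to(0,\infty)$ be Lipschitz, and affine near $0$ and near $\infty$. Let $a=\psi(0)$, and suppose that the slope $b$ of $\psi$ near $\infty$ is positive. Then
\[
\en(\psi)\le1-\ln\Big(ab\int_0^\infty\psi^{-2}\Big).
\]
\end{lemma}

The substitution $\psi(z)=(1+z)e^{-k(z)}$ turns this into
\[
\ln\int_0^\infty\frac{e^{2k}\,dz}{(1+z)^2}\le\int_0^\infty\frac{2k\,dz}{(1+z)^2}+\int_0^\infty z\,k'(z)^2\,dz,
\]
which is the inequality of~\cite{Ono82} for rotationally symmetric functions on the sphere. A direct proof is given in Appendix~\ref{apx:onofri}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Normalise $\GFT^*=1$. Since $\alpha(r)\ge1$, we may assume $\OPT>1$ and use Lemma~\ref{lem:reduction}.

Suppose first that $r\le1/2$. Lemma~\ref{lem:onofri} applies to $\bphi$ with $a=b=1$, so
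\[
\OPT\le1+\en(\bphi)\le2-\ln\int_0^\infty\bphi^{\,-2}\le2-\ln(2r).
\]

Suppose now that $r>1/2$. On $[z_0,z_1]$ the function $\bphi$ lies above its chord, which runs from the value $1$ to the value $z_1$. By~\eqref{eq:affine},
\[
2r\le\int_0^\infty\bphi^{\,-2}\le z_0+\frac{z_1-z_0}{z_1}+\frac1{z_1}=2-(1-z_0)\Big(1-\frac1{z_1}\Big).
\]
Hence $(1-z_0)(1-1/z_1)\le2-2r<1$, and by continuity we can choose
\[
s\in[1-z_0,1],\qquad s'\in[1-1/z_1,1]\qquad\text{with}\qquad ss'=2-2r .
\]
Put
\[
a=\frac{s}{s+s'-ss'},\qquad b=\frac{s'}{s+s'-ss'} .
\]
Both lie in $(0,1]$, and $1/a-1=(1-s)s'/s$ and $1/b-1=(1-s')s/s'$.

Let $\psi$ be the continuous function that agrees with $\bphi$ on $[z_0,z_1]$, is affine on $[0,z_0]$ with $\psi(0)=a$, and has slope $b$ on $[z_1,\infty)$. By~\eqref{eq:affine}, the two affine pieces contribute $z_0/a$ and $1/(bz_1)$ to $\int\psi^{-2}$. They contribute $1-a$ and $1-b$ to the energy. Therefore
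\begin{equation}\label{eq:energy}
\en(\psi)=\en(\bphi)+2-a-b,
\end{equation}
and, using $z_0\ge1-s$ and $1/z_1\ge1-s'$,
\begin{align*}
\int_0^\infty\psi^{-2}&=\int_0^\infty\bphi^{\,-2}+z_0\Big(\frac1a-1\Big)+\frac1{z_1}\Big(\frac1b-1\Big)\\
&\ge2-ss'+\frac{(1-s)^2s'}{s}+\frac{(1-s')^2s}{s'}=\frac{(s+s'-ss')^2}{ss'}=\frac1{ab}.
\end{align*}
Lemma~\ref{lem:onofri} now gives $\en(\psi)\le1$. With~\eqref{eq:energy} we get $\OPT\le1+\en(\bphi)\le a+b$. Finally,
\[
\frac1{a+b}=1-\frac{ss'}{s+s'}\ge1-\frac{\sqrt{ss'}}2=1-\sqrt{\frac{1-r}2}. \qedhere
\]
\end{proof}

\section{A Fixed Price Double Auction for Non-Identical Agents}\label{sec:da}

With several agents on each side, the longer side of the market has to be rationed. The mechanism of~\cite{CGKLT17} does this uniformly at random. When the distributions differ, we give priority to the agents from whom more surplus is expected.

\begin{definition}
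The \emph{priority mechanism} with price $p$ orders the buyers by non-increasing $\E[v_i-p\mid v_i\ge p]$, and the sellers by non-increasing $\E[p-w_j\mid w_j\le p]$. Agents who are willing with probability zero come last.
\end{definition}

\begin{definition}
A price $\overline p$ is \emph{balanced} if $x(\overline p)=y(\overline p)>0$. The common value $T$ is the \emph{volume} of the instance.
\end{definition}

If there are no point masses, a balanced price exists by continuity. The volume equals $\max_t\min\{x(t),y(t)\}$, so it does not depend on the balanced price chosen. It is the quantity called $\#T$ in~\cite{CGKLT17}. For an integer $N\ge T$, define
\[
q_N(T)=\frac{\E[\min\{Z,Z'\}]}{T},\qquad\text{where }Z,Z'\sim\Bin(N,T/N)\text{ are independent}.
\]

\begin{theorem}\label{thm:da}
Consider a double auction with at most $N$ agents on each side, a balanced price $\overline p$ and volume $T$.
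\begin{enumerate}
\item The priority mechanism with price $\overline p$ obtains at least $q_N(T)\,\OPT\ge q_\infty(T)\,\OPT$.
\item $\OPT\le\Phi(q_N(T))\,\GFT^*\le\Phi(q_\infty(T))\,\GFT^*$.
\item For every $N$ and $T\in(0,N]$, there are i.i.d.\ instances with $n=m=N$ and volume $T$ whose ratio is arbitrarily close to $\Phi(q_N(T))$. Consequently, the supremum of the ratio over all instances of volume $T$ is $\Phi(q_\infty(T))$.
\end{enumerate}
In the i.i.d.\ case the first two statements also hold with uniformly random orders.
\end{theorem}

When $q_N(T)\ge1/2$, which holds for all $T\ge4/\pi$ by~\eqref{eq:qinf}, the balanced price itself therefore has the best possible worst-case guarantee. At $T=10$ the factor is below $1.22$, where~\cite{CGKLT17} obtain a factor of about $4$. As $T\to\infty$ it is $1+(1+o(1))/\sqrt{\pi T}$, and as $T\to0$ it is $2+2\ln(1/(2T))+o(1)$. The third statement concerns markets with equally many buyers and sellers. We do not determine the exact factor for a prescribed pair $n\ne m$.

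The proof uses two lemmas. Let $\sigma(t)=\mu(t)/x(t)$ and $\tau(t)=\mu(t)/y(t)$, where $0/0=0$. Both take values in $[0,1]$.

\begin{lemma}\label{lem:priority}
The priority mechanism with price $p$ has expected gain from trade at least $\sigma(p)A(p)+\tau(p)B(p)$. In an i.i.d.\ instance, every fixed price mechanism with price $p$ has exactly this expected gain from trade.
\end{lemma}

\begin{lemma}\label{lem:poisson}
In the setting of Theorem~\ref{thm:da}, $\mu(\overline p)\ge T q_N(T)$. The sequence $q_N(T)$ is non-increasing in $N$ and converges to the number $q_\infty(T)$ in~\eqref{eq:qinf}. Moreover, $1-q_\infty(T)\sim1/\sqrt{\pi T}$ as $T\to\infty$, and $q_\infty(T)\sim T$ as $T\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:da}, statements 1 and 2]
Let $q=\sigma(\overline p)=\tau(\overline p)=\mu(\overline p)/T$. By Lemma~\ref{lem:poisson}, $q\ge q_N(T)\ge q_\infty(T)$. Since $\mu\le\min\{x,y\}$, equation~\eqref{eq:opt} gives $\OPT\le A(\overline p)+B(\overline p)$. By Lemma~\ref{lem:priority}, the priority mechanism with price $\overline p$ obtains at least $q\,(A(\overline p)+B(\overline p))$. This proves the first statement.

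Lemma~\ref{lem:priority} also shows that $\sigma$ and $\tau$ satisfy the hypothesis of Lemma~\ref{lem:fill}. Hence $\OPT\le\Phi(q)\,\GFT^*$, and the second statement follows because $\Phi$ is decreasing. In the i.i.d.\ case the orders do not matter, again by Lemma~\ref{lem:priority}.
\end{proof}

If point masses prevent the existence of a balanced price, the same argument gives the factor $\Phi\big(\mu(p)/\max\{x(p),y(p)\}\big)$ for any price $p$ with $\mu(p)>0$.

\appendix

\section{Matching Lower Bounds for Fixed Price Mechanisms}\label{apx:lower}

One construction gives the lower bounds in all three theorems. Most agents have valuations in a very short interval, and the gain from trade comes from rare sellers far below it and rare buyers far above it. The tails are shaped so that each price captures only a small part of this gain.

Fix $N\ge1$. For $(x,y)\in[0,N]^2$, let $S\sim\Bin(N,x/N)$ and $D\sim\Bin(N,y/N)$ be independent, and put
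\[
M(x,y)=\E[\min\{S,D\}],\qquad H(x,y)=M(x,y)\Big(\frac1x+\frac1y\Big),\qquad h(y)=\Prob[D\ge1].
\]
The polynomial $M$ is symmetric and divisible by $xy$, so $H$ is a symmetric polynomial too. The function $h$ is an increasing bijection from $[0,N]$ to $[0,1]$. From $\one(S\ge1)\one(D\ge1)\le\min\{S,D\}\le S\,\one(D\ge1)$ we get
\begin{equation}\label{eq:M}
(1-x)\,x\,h(y)\le M(x,y)\le x\,h(y)\le xy .
\end{equation}
In particular $H(0,y)=h(y)$.

A pair of continuous functions $x(t),y(t)$ on $[0,\ell]$, with $x$ rising from $0$ to $N$ and $y$ falling from $N$ to $0$, describes an i.i.d.\ instance with $n=m=N$. For this instance $\mu(t)=M(x(t),y(t))$. By Lemma~\ref{lem:priority},
\begin{equation}\label{eq:iid}
\GFT(p)=\mu(p)\Big(\frac{A(p)}{x(p)}+\frac{B(p)}{y(p)}\Big)\qquad\text{for }0<p<\ell,
\end{equation}
provided $x(p)y(p)>0$, and $\GFT(p)=0$ at all other prices.

\begin{lemma}\label{lem:hard}
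Let $q\in(0,1]$, $c=\min\{1,2q\}$ and $y^*=h^{-1}(c)$. Let $\gamma$ be a continuous path in $[0,N]^2$ from $(0,y^*)$ to $(y^*,0)$, with non-decreasing first coordinate and non-increasing second coordinate, on which $H\le2q$. Then for every $\eta>0$ and all sufficiently small $\epsilon>0$ there is an i.i.d.\ instance with $n=m=N$, without point masses, such that
\begin{enumerate}
\item its ratio exceeds $\Phi(q)-\eta$, and
\item for each $(x,y)\in\gamma$ there is a $t$ with $x(t)=\max\{x,\epsilon\}$ and $y(t)=\max\{y,\epsilon\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\ge2$ and $0<\epsilon<\min\{1,y^*\}$. For $a\in[0,1/c]$ define
\[
\xi(a)=\begin{cases}\epsilon c^K\sqrt a&\text{if }a\le1,\\ \epsilon\,(ca)^K&\text{if }a\ge1,\end{cases}
\qquad t(a)=\int_0^a\frac{du}{\xi(u)},
\]
and let $L=t(1/c)$ and $\ell=2L+\epsilon$. The instance has three parts.
\begin{itemize}
\item On $[0,L]$, set $x(t(a))=\xi(a)$ and $y(t(a))=h^{-1}(\min\{1,1/a\})$. This leads from $(0,N)$ to $(\epsilon,y^*)$.
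\item On $[L,L+\epsilon]$, let $(x(t),y(t))$ traverse the path $(\max\{x,\epsilon\},\max\{y,\epsilon\})$, $(x,y)\in\gamma$. This leads to $(y^*,\epsilon)$.
\item On $[L+\epsilon,\ell]$, set $x(t)=y(\ell-t)$ and $y(t)=x(\ell-t)$. This leads to $(N,0)$.
\end{itemize}
The second claim holds by construction. We have $A(t(a))=a$ and $B(\ell-t(a))=a$. Hence $A$ and $B$ are at most $1/c+N\epsilon$ on $[L,L+\epsilon]$. The two outer parts contribute equally to $\OPT$, so by~\eqref{eq:M},
\begin{equation}\label{eq:optlow}
\OPT\ge2(1-\epsilon)\int_0^{1/c}\min\{1,1/a\}\,da=2(1-\epsilon)\Big(1+\ln\frac1c\Big).
\end{equation}

We now bound~\eqref{eq:iid}. The constants in $O(\epsilon)$ depend only on $N$ and $q$. For $p\in[L,L+\epsilon]$, the point $(x(p),y(p))$ is within $\epsilon$ of $\gamma$ in each coordinate. Therefore
\[
\GFT(p)\le H(x(p),y(p))\,(1/c+N\epsilon)\le2q/c+O(\epsilon).
\]

Next let $p=t(a)$ with $0<a\le1/c$. By~\eqref{eq:M} we have $\mu(p)\le\xi(a)\min\{1,1/a\}$ and $\mu(p)/y(p)\le\epsilon$. The first inequality gives $\mu(p)A(p)/x(p)\le\min\{a,1\}$. The second, together with $B(p)\le y(p)(L-p)+B(L)$, gives
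\[
\frac{\mu(p)B(p)}{y(p)}\le\min\{1,1/a\}\,\xi(a)\int_a^{1/c}\frac{du}{\xi(u)}+O(\epsilon).
\]
If $a\ge1$, the first term on the right is at most $a^{-1}\int_a^\infty(a/u)^K\,du=1/(K-1)$. If $a<1$, we split the integral at $1$ and use that $\xi$ is increasing, which bounds the term by $1-a+1/(K-1)$. In both cases
\[
\GFT(p)\le1+\frac1{K-1}+O(\epsilon).
\]
Prices in $[L+\epsilon,\ell)$ obey the same bound by symmetry.

Since $1\le2q/c$, we conclude that $\GFT^*\le2q/c+1/(K-1)+O(\epsilon)$. Compare this with~\eqref{eq:optlow} and note that $(c/q)(1+\ln(1/c))=\Phi(q)$. The first claim follows by fixing $K$ large and then taking $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:q} and~\ref{thm:main}]
Take $N=1$, so that $H(x,y)=x+y$ and $y^*=c$. Let $\gamma$ be the upper right boundary of the polygon
\[
P_q=\{(x,y)\in[0,1]^2:\ x+y\le2q\},
\]
running from $(0,c)$ to $(c,0)$. Lemma~\ref{lem:hard} gives an instance with ratio above $\Phi(q)-\eta$. The path contains $(q,q)$, so for $\epsilon<q$ there is a price $p$ with $x(p)=y(p)=q$. This completes the proof of Theorem~\ref{thm:q}.

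Given $r$, choose $q=\sqrt{r/2}$ if $r\le1/2$, and $q=1-\sqrt{(1-r)/2}$ otherwise. Then $P_q$ has area $r$ and $\Phi(q)=\alpha(r)$. By the second claim of Lemma~\ref{lem:hard}, the region~\eqref{eq:region} of the instance contains the interior of $P_q$. So $r':=\Prob[v\ge w]\ge r$. To make this probability exactly $r$, add $1$ to both valuations, and then replace the buyer's valuation by $0$ with probability $1-r/r'$. This multiplies each of $\Prob[v\ge w]$, $\OPT$ and $\GFT^*$ by $r/r'$, and so leaves the ratio unchanged.
\end{proof}

For double auctions we need a monotonicity property of $H$.

\begin{lemma}\label{lem:mono}
For each $y\in(0,N]$, the function $x\mapsto H(x,y)$ is non-decreasing on $[0,y]$.
\end{lemma}

\begin{proof}
Let $0<x\le y$. For any function $g$ on $\{0,\dots,N\}$, differentiating the binomial distribution gives
\[
x\,\frac{d}{dx}\E[g(S)]=\sum_{k\ge1}k\,\Prob[S=k]\,\big(g(k)-g(k-1)\big).
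\]
Hence $x\,\partial_xM=\E[S\,\one(S\le D)]$. Since $M=\E[S\,\one(S\le D)]+\E[D\,\one(D<S)]$, we obtain
\begin{align*}
x^2y\,\partial_xH&=x\,\E[S\,\one(S\le D)]-y\,\E[D\,\one(D<S)]\\
&\ge\sum_{k<l}k\,\Big(x\,\Prob[S=k]\,\Prob[D=l]-y\,\Prob[D=k]\,\Prob[S=l]\Big).
\end{align*}
Up to a non-negative factor, the term for $k<l$ equals
\[
x\,\big(y(N-x)\big)^{l-k}-y\,\big(x(N-y)\big)^{l-k}.
\]
This is non-negative because $x\le y$ and $l-k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:da}, statement 3]
Let $q=q_N(T)$, so that $H(T,T)=2q$. By Lemma~\ref{lem:mono}, $H(x,T)\le2q$ for $x\le T$. In particular $h(T)=H(0,T)\le\min\{1,2q\}=c$, so $T\le y^*$. Let $\gamma$ be the polygonal path through
\[
(0,y^*),\quad(0,T),\quad(T,T),\quad(T,0),\quad(y^*,0).
\]
On the first segment $H=h(y)\le c\le2q$, and on the second $H\le2q$ as just shown. The other two segments are their mirror images. For $\epsilon<T$, Lemma~\ref{lem:hard} gives an instance of volume $T$ with ratio above $\Phi(q_N(T))-\eta$. The claim about the supremum follows by letting $N\to\infty$, using Lemma~\ref{lem:poisson} and the continuity of $\Phi$.
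\end{proof}

\section{Proofs}\label{apx:proofs}

\subsection{Proof of Lemma~\ref{lem:onofri}}\label{apx:onofri}

Let $R=\int_0^\infty\psi^{-2}$, which is finite because $b>0$. For $z>0$ define
\[
\theta(z)=\frac1R\int_0^z\psi^{-2},\qquad \beta=\frac{z\psi'}{\psi},\qquad u=\frac{\theta(1-\theta)}{z\theta'},
\]
and
\[
W=(1-\theta)\ln\big(\psi\,(1-\theta)\big)-\theta\ln\frac{\psi\,\theta}{z}.
\]
The function $\theta$ increases from $0$ to $1$, and $W$ is locally Lipschitz on $(0,\infty)$. Since $\theta'=1/(R\psi^2)$, the two logarithms in $W$ add up to $\ln(u/R)$. Differentiation gives, almost everywhere,
\[
W'=\frac{\theta+(1-2\theta)\beta}{z}-\big(2+\ln u-\ln R\big)\theta' .
\]
Now use $\theta+(1-2\theta)\beta=\beta(1-\beta)+(\beta-\theta)^2+\theta(1-\theta)$ and $\theta(1-\theta)/z=u\theta'$. This yields
\[
\frac{\beta(1-\beta)}z=W'+(1-\ln R)\,\theta'-\frac{(\beta-\theta)^2}z-(u-1-\ln u)\,\theta'\ \le\ W'+(1-\ln R)\,\theta' .
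\]
The left-hand side is the integrand of $\en(\psi)$.

As $z\to0$ we have $\psi\theta/z\to1/(Ra)$, so $W\to\ln a$. For large $z$ we have $\psi\,(1-\theta)=1/(Rb)$ by~\eqref{eq:affine}, and $\psi\theta/z\to b$, so $W\to-\ln b$. Integrating over $(0,\infty)$ gives $\en(\psi)\le-\ln b-\ln a+1-\ln R$. \qed

\subsection{Proof of Lemma~\ref{lem:priority}}

Payments cancel, so the gain from trade is the sum of $p-w_j$ over the sellers who trade and of $v_i-p$ over the buyers who trade. We treat the sellers; the buyers are symmetric.

Fix the orders. Discard the sellers who are willing with probability zero; if none remain, there is nothing to prove. Number the others in their order. Let $x_j=\Prob[w_j\le p]$ and $e_j=\E[p-w_j\mid w_j\le p]$. Let $\pi_j$ be the probability that fewer than $D_p$ of the sellers $1,\dots,j-1$ are willing. Seller $j$ trades exactly when this event occurs and she is willing, and the event is independent of $w_j$. So the sellers' expected surplus is $\sum_jx_je_j\pi_j$, while
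\[
\sum_jx_j=x(p),\qquad\sum_jx_je_j=A(p),\qquad\sum_jx_j\pi_j=\mu(p).
\]
The sequence $\pi_j$ is non-increasing, and under the priority order so is $e_j$. Therefore
\[
x(p)\sum_jx_je_j\pi_j-A(p)\mu(p)=\sum_{j<k}x_jx_k(e_j-e_k)(\pi_j-\pi_k)\ge0,
\]
which shows that the surplus is at least $\sigma(p)A(p)$. In an i.i.d.\ instance all $e_j$ are equal, so equality holds for every order. \qed

\subsection{Proof of Lemma~\ref{lem:poisson}}

We use the following theorem of Hoeffding~\cite{Hoe56}. If $X$ is a sum of $N$ independent Bernoulli variables with $\E[X]=T$, and $g$ is concave, then $\E[g(X)]\ge\E[g(Z)]$ for $Z\sim\Bin(N,T/N)$. Adding variables that are identically zero shows that the same holds for sums of fewer than $N$ terms.

The function $\min\{k,l\}$ is concave in each argument. Applying the theorem to $S_{\overline p}$ and then to $D_{\overline p}$ gives $\mu(\overline p)\ge Tq_N(T)$. Applying it in the same way to two $\Bin(N,T/N)$ variables, with $N+1$ in place of $N$, gives $q_N(T)\ge q_{N+1}(T)$.

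As $N\to\infty$, the binomial variables converge in distribution to independent Poisson variables $P,P'$ of mean $T$, and their second moments stay bounded. Hence
\[
\lim_{N\to\infty}q_N(T)=\frac{\E[\min\{P,P'\}]}T=1-\frac{\E|P-P'|}{2T}.
\]
Every integer $k$ satisfies $|k|=\frac1\pi\int_0^\pi\frac{1-\cos k\vartheta}{1-\cos\vartheta}\,d\vartheta$, and $\E[\cos((P-P')\vartheta)]=e^{-2T(1-\cos\vartheta)}$. We substitute $s=\sin(\vartheta/2)$ and integrate by parts, using that $-\sqrt{1-s^2}/s$ is a primitive of $1/(s^2\sqrt{1-s^2})$. This gives
\[
\E|P-P'|=\frac1\pi\int_0^1\frac{1-e^{-4Ts^2}}{s^2\sqrt{1-s^2}}\,ds=\frac{8T}\pi\int_0^1e^{-4Ts^2}\sqrt{1-s^2}\,ds .
\]
So the limit is the expression in~\eqref{eq:qinf}. The last integral is at most $\int_0^\infty e^{-4Ts^2}ds=\sqrt\pi/(4\sqrt T)$, and is asymptotic to this value as $T\to\infty$. This proves the inequality in~\eqref{eq:qinf} and the first asymptotic formula. The second follows by expanding the exponential, since $\int_0^1\sqrt{1-s^2}\,ds=\pi/4$ and $\int_0^1s^2\sqrt{1-s^2}\,ds=\pi/16$. \qed

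\end{document}
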